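\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\hy}{\widehat{\mathbf{y}}}
\newcommand{\hr}{\widehat r}
\newcommand{\hu}{\widehat u}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\hTh}{\widehat\Theta}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large A short proof of validity for the hyperbolic}\\[2mm]
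\textbf{\Large Whitham modulation equations}
\vspace{.75cm}

\setlength{\fboxsep}{10pt}
\fbox{\parbox{12.5cm}{
\textbf{Abstract.}
A short proof is given that Whitham theory describes modulated wavetrains
of the defocussing nonlinear Schr\"odinger equation, in Sobolev spaces, for
as long as the modulation equations have a smooth solution. The error is
measured with a first-order operator that annihilates the approximate
solution. This gives an exact energy identity for the full nonlinear
problem, and one linear Gronwall inequality completes the proof. The theorem
of Bridges, Kostianko and Zelik follows under its original hypotheses, with
the error at order $n$ reduced from $\eps^{2n}$ to $\eps^{2n+1}$ and with
$n=0$ permitted.
}}
\end{center}

\section{Introduction}
\label{sec-intro}

This paper concerns slowly modulated wavetrains of the defocussing nonlinear
Schr\"odinger (NLS) equation
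\begin{equation}\label{nls}
\ri\partial_t\Psi+\partial_x^2\Psi-|\Psi|^2\Psi=0\,,\qquad x\in\R\,.
\end{equation}
Once the amplitude is scaled to one, the wavetrains are
$\re^{\ri(\omega t+kx)}$ with $\omega+k^2+1=0$. In the slow variables
$T=\eps t$ and $X=\eps x$, the equation becomes
\begin{equation}\label{nls-slow}
S\Psi=|\Psi|^2\Psi\,,\qquad S:=\ri\eps\partial_T+\eps^2\partial_X^2\,.
\end{equation}
The ansatz $\Psi=\re^{r+\ri(\omega T+kX+\phi)/\eps}$, with $u=\phi_X$, leads
formally as $\eps\to0$ to the \emph{Whitham modulation equations} (WMEs)
\begin{equation}\label{wme}
r_T+2(k+u)r_X+u_X=0\,,\qquad u_T+2(k+u)u_X+2\re^{2r}r_X=0\,.
\end{equation}
The validity problem is to show that an approximation built from a solution
of \eqref{wme} stays close to a true solution of \eqref{nls}.
\textsc{D\"ull \& Schneider}~\cite{ds09} solved it for analytic data and
short slow times. \textsc{Bridges, Kostianko \& Zelik}~\cite{bkz21} treated
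Sobolev data, on any interval on which the solution of \eqref{wme} is
smooth. Their theorem states that the approximation with $n\ge1$ correction
terms has an $H^1$ error of order $\eps^{2n}$. Our aim is a simpler proof of
that theorem.

The difficulty is that the nonlinearity acts at rate $\eps^{-1}$ in slow
time, so that a direct estimate of the error loses a factor
$\re^{CT/\eps}$. One remedy is to prove a uniform estimate for the
linearised equation and then treat the nonlinear terms as a perturbation.
This is the method of \cite{bkz21}, and earlier of \textsc{Chiron \&
Rousset}~\cite{cr09}. The nonlinear terms carry negative powers of $\eps$,
so the second step needs an accurate approximation, a small $\eps$ and a
bootstrap. Another remedy is to pass to a quasilinear system and estimate
its higher derivatives. This is the method of
\textsc{Grenier}~\cite{g98}, extended to non-vanishing backgrounds by
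\textsc{Alazard \& Carles}~\cite{ac09b}. Recently \textsc{Schneider \&
Thorin}~\cite{st26} have justified the WMEs without correction terms, using
higher-order energies in Madelung variables. Their theorem is stated for the
density and the wave number, at leading order.

Closest to the present argument is the modulated energy method of
\textsc{Brenier}~\cite{b00}, applied to NLS by \textsc{Lin \&
Zhang}~\cite{lz06}. It uses one derivative and no linearisation, but in its
usual form it gives convergence of the density and the current, and not of
the wave function. \textsc{Alazard \& Carles}~\cite{ac09a} reach the wave
function by taking the difference of the densities as an extra unknown and
estimating the resulting symmetric system in higher Sobolev norms. We borrow
this unknown and the cancellation that comes with it.

The observation made here is that the lowest-order estimate is already
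enough, at every order $n$, if the energy is modulated by the whole of the
approximate solution $\hPsi$ and not just by its phase. We use
\begin{equation}\label{energy}
E=\int_\R\Big(\eps^2\Big|\Psi_X-\frac{\hPsi_X}{\hPsi}\Psi\Big|^2
+\frac12\big(|\Psi|^2-|\hPsi|^2\big)^2+\eps^2|\Psi-\hPsi|^2\Big)\,dX\,.
\end{equation}
This functional also has precedents. In Madelung variables its first two
terms are, up to normalisation, the relative energy of quantum
hydrodynamics; see \textsc{Giesselmann, Lattanzio \& Tzavaras}~\cite{glt17}
and \textsc{Bresch, Gisclon \& Lacroix-Violet}~\cite{bgl19}. Its quadratic
part is equivalent to the linearised energies of \cite{bkz21,cr09}. What
makes the proof short is that the expression in the first term is a Darboux
transform of $\Psi$ (e.g.\ \textsc{Matveev \& Salle}~\cite{ms91}), and so
solves a Schr\"odinger equation of its own. The $L^2$ identity for that
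equation leads to the \emph{linear} inequality $E'\le C(E+\eps^{4n+4})$,
whatever the size of the error. Thus the comparison of $\Psi$ with $\hPsi$
involves no linearised problem, no higher-order energies, no bootstrap and
no smallness condition on $\eps$.

The approximation is defined in \S\ref{sec-setup}, exactly as in
\cite{bkz21}. It is constructed in \S\ref{sec-approx} by integration along
characteristics, and it is compared with the exact solution in
\S\ref{sec-exact}. None of the results quoted above is used in these
sections, which prove the following theorem. All norms are taken in the
variable $X$.

\begin{theorem}\label{thm-main}
Let $n\ge0$ be an integer, $k\in\R$ and $T_0>0$. Let $(r,u)$ be a real
solution of the WMEs \eqref{wme} with initial data $(r_0,\partial_X\phi_0)$,
and suppose that
\[
\|r(T)\|_{H^{3n+5}(\R)}+\|u(T)\|_{H^{3n+5}(\R)}\le K\,,\qquad 0\le T\le T_0\,.
\]
Then, for every $\eps\in(0,1]$, the $n$th order Whitham approximation
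$\hPsi=\re^{\hr+\ri\hTh/\eps}$ is defined on $[0,T_0]$. The NLS equation
with initial data
\[
\Psi\big|_{t=0}=\re^{r_0(\eps x)}\re^{\ri(kx+\eps^{-1}\phi_0(\eps x))}
\]
has a unique solution $\Psi\in\hPsi+C([0,T_0];H^1(\R))$, and
\begin{equation}\label{est-main}
\big\|\big(\Psi(T)-\hPsi(T)\big)\re^{-\ri\hTh(T)/\eps}\big\|_{H^1(\R)}
\le C\eps^{2n+1}\,,\qquad 0\le T\le T_0\,,
\end{equation}
where $C$ depends only on $n$, $k$, $K$ and $T_0$.
\end{theorem}

\begin{remark}
The main theorem of \cite{bkz21} has the same hypotheses, with $n\ge1$, and
has $\eps^{2n}$ on the right of \eqref{est-main}. It is therefore contained
in Theorem~\ref{thm-main}. The extra power of $\eps$ is discussed in
\S\ref{sec-order}, which is not needed for the proof.
\end{remark}

\section{Validity theory: definitions and plan}
\label{sec-setup}

Put $s=3n+5$ and $\cH^m=L^\infty(0,T_0;H^m(\R))$. We write $\|\cdot\|$ for
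the $L^2(\R)$ norm and $\int$ for integration over $X\in\R$. Constants $C$
depend only on $n,k,K,T_0$. We use freely that $H^1\subset L^\infty$, that
$H^m$ is an algebra for $m\ge1$, and that the free group
$\re^{\ri\eps T\partial_X^2}$ is unitary on each $H^m$.

For real functions $\hr$ and $\hTh$, set $\hPsi=\re^{\hr+\ri\hTh/\eps}$ and
$v=\hTh_X$. Differentiation gives
\begin{equation}\label{approx-eq}
S\hPsi=(|\hPsi|^2+R)\hPsi\,,
\end{equation}
with the complex residual
\begin{equation}\label{R-def}
R=-\hTh_T-v^2-\re^{2\hr}+\eps^2(\hr_{XX}+\hr_X^{\,2})
+\ri\eps\,(\hr_T+2v\hr_X+v_X)\,.
\end{equation}
To make $R$ small, write $\by=(r,u)$ and $\mu=\eps^2$, and define
\begin{align*}
P(\by,\mu)&=(k+u)^2+\re^{2r}-\mu(r_{XX}+r_X^2)\,,\\
N(\by,\mu)&=\big(2(k+u)r_X+u_X\,,\ \partial_XP(\by,\mu)\big)\,.
\end{align*}
In this notation the WMEs read $\by_T+N(\by,0)=0$. Starting from their
given solution $\by$, let
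\begin{equation}\label{expansion}
\hy=(\hr,\hu)=\by+\mu\by_1+\dots+\mu^n\by_n\,,\qquad \by_l\big|_{T=0}=0\,,
\end{equation}
where the correctors $\by_l$ are chosen so that the Taylor coefficients of
$\mu,\dots,\mu^n$ vanish in
\begin{equation}\label{FG}
(F,G):=\hy_T+N(\hy,\mu)\,.
\end{equation}
The phase is then defined by integration in time,
\begin{equation}\label{phase}
\hTh(T,X)=kX+\phi_0(X)-\int_0^TP(\hy,\mu)(\tau,X)\,d\tau\,.
\end{equation}
The resulting $\hPsi$ is the \emph{$n$th order Whitham approximation}. Since
$\omega=-k^2-1$, \eqref{phase} is the phase $\omega T+kX+\widehat\phi$ of
\cite{bkz21}. Note that $\hPsi(0)$ is the initial datum in
Theorem~\ref{thm-main}.

Two things have to be shown: that the correctors exist and make $R$ small,
and that a small $R$ forces $\Psi$ to stay close to $\hPsi$.

\section{Approximate solutions and their residual}
\label{sec-approx}

\begin{proposition}\label{prop-corr}
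There are unique correctors $\by_l\in\cH^{s-3l}$, $1\le l\le n$, and for
$0<\eps\le1$
\begin{equation}\label{corr-est}
\|\hy\|_{\cH^5}+\|\hy_T\|_{\cH^4}\le C\,,\qquad
\|(F,G)\|_{\cH^2}\le C\eps^{2n+2}\,.
\end{equation}
\end{proposition}

\begin{proof}
For $m\ge1$ the space $\cH^m$ is a Banach algebra. Hence $N$ is a smooth map
$\cH^{m+3}\times\R\to\cH^m$, and its derivatives are bounded on bounded
sets. The coefficient of $\mu^l$ in \eqref{FG} vanishes if and only if
\begin{equation}\label{corr-eq}
\partial_T\by_l+M\partial_X\by_l+B\by_l+\bff_l=0\,,
\end{equation}
where
\[
M=\begin{pmatrix}2(k+u)&1\\2\re^{2r}&2(k+u)\end{pmatrix},\qquad
B=\begin{pmatrix}0&2r_X\\4\re^{2r}r_X&2u_X\end{pmatrix},
\]
and $\bff_l$ is the coefficient of $\mu^l$ in
$N(\by+\sum_{1\le i<l}\mu^i\by_i,\mu)$. Put $m=s-3l$, so that
$5\le m\le s-3$. By induction $\by$ and the earlier correctors are bounded
in $\cH^{m+3}$, and therefore $\|\bff_l\|_{\cH^m}\le C$.

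Let $c=\sqrt2\,\re^r$, which is bounded above and away from zero. The matrix
$M$ has eigenvalues $\lambda_\pm=2(k+u)\pm c$ with eigenvectors $(1,\pm c)$.
Let $Q$ have these as its columns, and put $\by_l=Q\bp$ with
$\bp=(p_+,p_-)$. Then \eqref{corr-eq} becomes
\[
(\partial_T+\lambda_\pm\partial_X)p_\pm=-(D\bp+Q^{-1}\bff_l)_\pm\,,\qquad
D=Q^{-1}(Q_T+MQ_X+BQ)\,.
\]
After eliminating $r_T$ by \eqref{wme}, the coefficients $\lambda_\pm$,
$Q^{\pm1}$ and $D$ are smooth functions of $(\by,\by_X)$. They are thus
bounded together with their $X$-derivatives up to order $s-2>m$.

Let $\xi_\pm(\tau;T,X)$ solve $\partial_\tau\xi=\lambda_\pm(\tau,\xi)$ with
$\xi=X$ at $\tau=T$. Differentiating this equation in $X$ shows that
$\partial_X\xi_\pm,\dots,\partial_X^m\xi_\pm$ are bounded and that
$\partial_X\xi_\pm\ge C^{-1}$. By the chain rule, composition with
$\xi_\pm(\tau;T,\cdot)$ is bounded on $H^m$, uniformly in $\tau$ and $T$.
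With zero initial data the system is equivalent to
\[
p_\pm(T,X)=-\int_0^T(D\bp+Q^{-1}\bff_l)_\pm\big(\tau,\xi_\pm(\tau;T,X)\big)\,d\tau\,.
\]
This is a linear Volterra equation in $\cH^m$. The $i$th power of its
integral operator has norm at most $(CT_0)^i/i!$, so the Neumann series
gives a unique solution, and $\|\by_l\|_{\cH^m}\le C$. This completes the
induction. The time derivatives are bounded in $\cH^4$ by \eqref{wme} and
\eqref{corr-eq}, which proves the first estimate in \eqref{corr-est}.

Finally, $(F,G)$ is a smooth function of $\mu\in[0,1]$ with values in
$\cH^2$. Its derivatives of orders $0,\dots,n$ vanish at $\mu=0$, and the
next one is bounded by $C$. Taylor's formula gives the second estimate.
\end{proof}

\subsection{From the wave number to the phase}

By \eqref{phase} and \eqref{FG}, $v_T=-\partial_XP(\hy,\mu)=\hu_T-G$, and
$v=k+\hu$ at $T=0$. Hence
\[
v=k+\hu-g\,,\qquad g:=\int_0^TG\,d\tau\,,\qquad
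\|g\|_{\cH^2}\le C\eps^{2n+2}\,.
\]
Inserting this and $\hTh_T=-P(\hy,\mu)$ into \eqref{R-def} gives
\[
R=g\,(2k+2\hu-g)+\ri\eps\,(F-2g\hr_X-g_X)\,.
\]
Together with \eqref{corr-est}, these formulae yield
\begin{gather}
\|\hr\|_{\cH^5}+\|\hr_T\|_{\cH^4}+\|v-k\|_{\cH^2}+\|v_T\|_{\cH^2}\le C\,,
\label{bounds}\\[1mm]
\|\Ree R\|_{\cH^1}+\eps^{-1}\|\Imm R\|_{\cH^1}\le C\eps^{2n+2}\,.
\label{residual}
\end{gather}
No other estimate on $\hPsi$ will be needed.

\section{Exact solutions and the energy identity}
\label{sec-exact}

Fix $\eps\in(0,1]$ and write $\Psi=\hPsi+w$. By \eqref{approx-eq}, the
initial value problem for $\Psi$ is
\begin{equation}\label{w-ivp}
Sw=|\hPsi+w|^2(\hPsi+w)-|\hPsi|^2\hPsi-R\hPsi\,,\qquad w(0)=0\,.
\end{equation}
The functions $\hPsi$ and $\hPsi_X$ are bounded and $R\in\cH^1$. So the
right-hand side is a map $H^1\to H^1$ which is bounded and Lipschitz on
bounded sets, uniformly in $T$. Duhamel's formula and the contraction
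principle give a unique local solution $w$, continuous in $T$ with values in
$H^1$. It extends to $[0,T_0]$ unless its $H^1$ norm blows up. No uniformity
in $\eps$ is required at this step. In the next two propositions $T$ ranges
over a compact interval of existence.

Introduce the logarithmic derivative
\[
\beta=\eps\hPsi_X/\hPsi=\eps\hr_X+\ri v\,.
\]
The operator $\eps\partial_X-\beta$ annihilates $\hPsi$. Define
\begin{equation}\label{unknowns}
Z=\eps\Psi_X-\beta\Psi=\eps w_X-\beta w\,,\qquad
q=|\Psi|^2-|\hPsi|^2\,,\qquad j=\Imm(\overline\Psi Z)\,.
\end{equation}
Then $Z$ and $j$ are continuous in $L^2$, and
$q=2\Ree(\hPsi\overline w)+|w|^2$ is continuous in $H^1$. The energy
\eqref{energy} is
\[
E=\|Z\|^2+\tfrac12\|q\|^2+\eps^2\|w\|^2\,.
\]

\begin{proposition}\label{prop-eqs}
The following equations hold in the sense of distributions:
\begin{align}
Sw&=|\Psi|^2w+(q-R)\hPsi\,,\label{eq-w}\\
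SZ&=(|\Psi|^2-2\eps\beta_X)Z+\eps(q-R)_X\Psi\,,\label{eq-Z}\\
q_T&=-2(j+vq)_X-2\eps^{-1}|\hPsi|^2\Imm R\,.\label{eq-q}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{bounds} and \eqref{w-ivp}, each of $\Psi$, $\hPsi$, $\beta$ is
bounded in $H^1_{\rm loc}$ and has a time derivative bounded in
$H^{-1}_{\rm loc}$. Multiplication is continuous from $H^1\times H^{-1}$ to
$H^{-1}$, so the product rule applies to these functions.

Equation \eqref{eq-w} is a rearrangement of \eqref{w-ivp}.

For \eqref{eq-Z}, divide \eqref{approx-eq} by $\hPsi$ to get
$\ri\eps\hPsi_T/\hPsi+\eps\beta_X+\beta^2=|\hPsi|^2+R$. Applying
$\eps\partial_X$ gives
\[
S\beta=\eps(|\hPsi|^2+R)_X-2\eps\beta\beta_X\,.
\]
Since $S\Psi=|\Psi|^2\Psi$, it follows that
\begin{align*}
SZ&=(\eps\partial_X-\beta)S\Psi-(S\beta)\Psi-2\eps^2\beta_X\Psi_X\\
&=|\Psi|^2Z+\eps\big(|\Psi|^2-|\hPsi|^2-R\big)_X\Psi
-2\eps\beta_X(\eps\Psi_X-\beta\Psi)\,,
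\end{align*}
which is \eqref{eq-Z}.

For \eqref{eq-q}, use the local mass balance
\[
(|f|^2)_T+2\partial_X\Imm(\eps\overline ff_X)=2\eps^{-1}\Imm(\overline f\,Sf)\,.
\]
For $f=\Psi$ the current $\Imm(\eps\overline ff_X)$ is $j+v|\Psi|^2$ and the
right-hand side is zero. For $f=\hPsi$ the current is $v|\hPsi|^2$ and the
right-hand side is $2\eps^{-1}|\hPsi|^2\Imm R$. Subtraction gives
\eqref{eq-q}.
\end{proof}

\begin{proposition}\label{prop-energy}
The energy $E$ is absolutely continuous, and for almost every $T$
\begin{equation}\label{identity}
\frac{dE}{dT}=-\int v_X\big(4|Z|^2+q^2\big)
+2\Imm\int\Big(\eps(q-R)\hPsi\overline w-R_X\Psi\overline Z
-\eps^{-1}R|\hPsi|^2q\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $f$ is continuous in $L^2$ and $Sf$ is bounded in $L^2$. Then
$\re^{-\ri\eps T\partial_X^2}f$ is Lipschitz in $L^2$, with derivative
$(\ri\eps)^{-1}\re^{-\ri\eps T\partial_X^2}Sf$. By unitarity,
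\[
\frac d{dT}\|f\|^2=\frac2\eps\Imm\int\overline f\,Sf\,.
\]
(This use of the free group in place of a regularisation follows
\textsc{Ozawa}~\cite{o06}.) The right-hand sides of \eqref{eq-w} and
\eqref{eq-Z} are bounded in $L^2$, so we may take $f=w$ and $f=Z$. The real
potential $|\Psi|^2$ drops out. Since $\Imm\beta=v$ and
$\Imm(\overline Z\Psi)=-j$, we obtain
\begin{align*}
\eps^2\frac d{dT}\|w\|^2&=2\eps\Imm\int(q-R)\hPsi\overline w\,,\\
\frac d{dT}\|Z\|^2&=-2\int q_Xj-4\int v_X|Z|^2-2\Imm\int R_X\Psi\overline Z\,.
\end{align*}
Next, $q$ is bounded in $H^1$ and, by \eqref{eq-q}, $q_T$ is bounded in
$H^{-1}$. We may therefore pair \eqref{eq-q} with $q$. As
$2\int vqq_X=-\int v_Xq^2$, this gives
\[
\frac12\frac d{dT}\|q\|^2=2\int q_Xj-\int v_Xq^2-2\eps^{-1}\Imm\int R|\hPsi|^2q\,.
\]
The terms $\pm2\int q_Xj$ cancel in the sum, leaving \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
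The function to be estimated is $a=w\re^{-\ri\hTh/\eps}$. By
\eqref{unknowns},
\[
\eps a_X=(\eps w_X-\ri vw)\re^{-\ri\hTh/\eps}
=(Z+\eps\hr_Xw)\re^{-\ri\hTh/\eps}\,.
\]
By \eqref{bounds}, $|\hPsi|$, $|\hr_X|$ and $|v_X|$ are at most $C$.
Consequently
\begin{equation}\label{coercive}
\|a\|_{H^1}\le C\eps^{-1}\sqrt E\,,\qquad
\|\Psi\|_{L^\infty}\le C+\|a\|_{L^\infty}\le C\big(1+\eps^{-1}\sqrt E\big)\,.
\end{equation}
Apply the Cauchy--Schwarz inequality to \eqref{identity}. The terms without
$R$ are at most $CE$, and the terms with $R$ are controlled by
\eqref{residual}. Using \eqref{coercive} and $\eps\le1$, we find
\begin{align*}
\frac{dE}{dT}&\le CE+C\eps^{2n+2}\big(1+\|\Psi\|_{L^\infty}\big)\sqrt E\\
&\le CE+C\eps^{2n+2}\sqrt E+C\eps^{2n+1}E\ \le\ C\big(E+\eps^{4n+4}\big)\,.
\end{align*}
Since $E(0)=0$, Gronwall's inequality gives $E\le C\eps^{4n+4}$ throughout
the interval of existence. As $\eps w_X=Z+\beta w$ with $\beta$ bounded, the
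$H^1$ norm of $w$ cannot blow up. The solution therefore exists on
$[0,T_0]$, and \eqref{coercive} gives $\|a\|_{H^1}\le C\eps^{2n+1}$.
\end{proof}

\section{Long-wave growth and the order of the error}
\label{sec-order}

It is argued in \cite{bkz21} that the exponent $2n$ cannot be improved. The
reason given is that the linearisation about a wavetrain has a Jordan block
at zero wave number. An error in the amplitude then drives an error in the
phase, which is larger by a factor $\eps^{-1}$ on the modulation time scale.

This growth is present here too, and it accounts for the weight $\eps^2$ on
$\|w\|^2$ in $E$. However, it amplifies only the forcing of the amplitude,
which is $\eps^{-1}\Imm R=O(\eps^{2n+2})$. The forcing of the phase,
$\eps^{-1}\Ree R=O(\eps^{2n+1})$, is larger but is not amplified. A power of
$\eps$ is lost when the two are estimated together.

The leading term of the error can be identified. Suppose that
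$\by\in\cH^{3n+8}$, so that Theorem~\ref{thm-main} also applies at order
$n+1$, and write $\by_{n+1}=(r_{n+1},u_{n+1})$. Comparing
\eqref{expansion} and \eqref{phase} at orders $n$ and $n+1$ gives, uniformly
in $(T,X)$,
\[
\Psi/\hPsi=1-\ri\eps^{2n+1}\theta+O(\eps^{2n+2})\,,\qquad
\theta=2\int_0^T\big((k+u)u_{n+1}+\re^{2r}r_{n+1}\big)\,d\tau\,,
\]
where $\hPsi$ is the approximation of order $n$. Thus the exponent in
\eqref{est-main} is attained whenever $\theta$ is not identically zero. For
example, when $n=0$, \eqref{corr-eq} gives
$\theta=T^2(k+\phi_0')\big(r_0''+(r_0')^2\big)'+o(T^2)$ as $T\to0$.

\section{Concluding remarks}
\label{sec-cr}

The defocussing sign enters the proof twice. It makes the speeds
$\lambda_\pm$ real, and it allows the terms $\int q_Xj$ to cancel in an
energy whose terms are all non-negative. Integrability plays no part: the
Darboux transform in \eqref{unknowns} is the one for the linear
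Schr\"odinger equation with an arbitrary potential, here $|\hPsi|^2+R$.

We have divided only by $\hPsi$, which is an exponential. The exact solution
is never written in polar form, so no lower bound on $|\Psi|$ has to be
propagated. Moreover, \S\ref{sec-exact} uses Whitham theory only through
\eqref{bounds} and \eqref{residual}, and applies without change to any other
approximate solution that obeys these two bounds.

\end{document}
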